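# Blow-up at infinity and logarithmic laws for $u_t=\Delta u^m+|x|^\sigma u^m$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the blow-up of general compactly supported solutions of $u_t=\Delta u^m+|x|^\sigma u^m$. For $N\ge4$ we determine the asymptotics of every radial solution, for every $\sigma>0$. Below the critical exponent $\sigma_c$ of Iagar and Sánchez, it converges to a separate variable profile, which we show is unique. For $\sigma\ge\sigma_c$ it concentrates on a single thin shell, which escapes to infinity according to an explicit logarithmic law. Without symmetry, we prove that for $N\geq4$ and $\sigma\ge\sigma_c$ every solution blows up only at infinity. We also prove that the radial separate variable solutions are unstable.

## 1. Introduction

Let $N\ge2$, $m>1$, $\sigma>0$, and consider
$$u_t=\Delta u^m+|x|^\sigma u^m,\qquad u(\cdot,0)=u_0\in C_c(\mathbb R^N),\quad u_0\ge0,\quad u_0\not\equiv0.\tag{1.1}$$
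Let $[0,T)$ be the maximal interval on which the weak solution is continuous and compactly supported. We shall see that $T<\infty$. Put
$$R(t)=\sup\{|x|:u(x,t)>0\},\qquad L=\log\frac1{T-t},\qquad s=\frac L{m-1}.$$
The function $w=((m-1)(T-t))^{1/(m-1)}u$ solves
$$w_s=\Delta w^m+|x|^\sigma w^m-w.\tag{1.2}$$
Steady states of (1.2) correspond to separate variable solutions of (1.1). Define
$$\sigma_c=\frac{2(m-1)(N-1)}{3m+1},\qquad \sigma_*=\max\Big\{\sigma_c,\frac{2(m-1)}{m+1}\Big\}.$$
Then $\sigma_*=\sigma_c$ exactly when $N\ge4$.

**Known results.** For $\sigma=0$, the function $w$ converges to a finite sum of translates of one compactly supported profile. See [SGKM] for $N=1$, and Cortázar, del Pino and Elgueta [CDE1, CDE2] in general.

For $\sigma>0$ the known results concern steady states. Iagar and Sánchez [IS] introduced $\sigma_c$ and constructed compactly supported radial steady states for $\sigma<\sigma_c$. Iagar and Laurençot then proved the following.

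> **Theorem A** ([IL, Theorem 1.1]). If $\sigma\ge\sigma_*$, then (1.2) has no nonzero steady state $W\ge0$ with $W\in L^{m+1}$ and $W^m\in H^1\cap L^2(|x|^\sigma dx)$.

In [IS] it is expected that for $\sigma<\sigma_c$ every solution takes a separate variable pattern, while for $\sigma\ge\sigma_c$ "the problem of the dynamics near blow-up remains completely open". Blow-up only at infinity is mentioned there as a possibility. In [IL] it is noted that there is "no natural guess on the time scale". For the source $|x|^\sigma u^p$ with $1<p<m$, Ferreira, Iagar and Sánchez [FIS] recently proved that radial solutions blow up at the self-similar rate. I know of no earlier result on rates, sets or profiles of general solutions when $p=m$ and $\sigma>0$.

**New results.** Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Positive constants $c,C$ may depend on the solution.

**Theorem 1 (arbitrary data).** *For $t$ close to $T$ the following hold.*

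*(a) For every $\sigma>0$,*
$$c\le (T-t)\sup_x\langle x\rangle^\sigma u^{m-1}\le C,\qquad R(t)^{\sigma+2}\le CL\log L .$$
*In particular $\|u(t)\|_\infty\to\infty$.*

*(b) Suppose that (i) $\sigma\ge\sigma_*$, or (ii) the convex hull of $\operatorname{supp}u_0$ does not contain $0$, or (iii) $u_0$ is radial about a point $x_0\ne0$. Then $u$ blows up only at infinity: it is bounded on $B\times[0,T)$ for every ball $B$. Moreover $(T-t)^{1/(m-1)}\|u(t)\|_\infty\to0$.*

*(c) If $\sigma>\sigma_*$, then $R(t)^{\sigma+2}\ge cL/\log L$. Hence*
$$R(t)=|\log(T-t)|^{\frac1{\sigma+2}+o(1)}.$$

Let $Q$ be the classical one-dimensional profile [SGKM]:
$$Q(y)=\Big(\frac{2m}{m+1}\cos^2\frac{(m-1)y}{2m}\Big)^{\frac1{m-1}}\ \text{ for }|y|\le d:=\frac{\pi m}{m-1},\qquad Q=0\text{ otherwise}.$$
Put
$$\Gamma=\frac{m(m+3)(3m+1)}{4(m+1)(m-1)^2},\qquad\theta=\frac{m\sigma}{m-1}.$$

**Theorem 2 (radial data).** *Let $u_0$ be radial about the origin.*

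*(a) If $\sigma<\sigma_c$, then (1.2) has exactly one nonzero, nonnegative, radial, compactly supported steady state $W_\sigma$. The radius $R(t)$ stays bounded, $w\to W_\sigma$ uniformly, and the blow-up set is $\operatorname{supp}W_\sigma$.*

*(b) If $\sigma\ge\sigma_*$, there is $\rho(t)\sim R(t)$ such that, as $t\to T$,*
$$\sup_x\Big|\rho^{\frac\sigma{m-1}}w-Q\big(\rho^{\sigma/2}(|x|-\rho)\big)\Big|\to0,\qquad \|u(t)\|_\infty^{m-1}\sim\frac{2m}{m^2-1}\,\frac{\rho^{-\sigma}}{T-t}.$$
*The radius obeys*
$$\rho^{\sigma+2}\sim\Gamma(\sigma+2)(\sigma-\sigma_c)\,L\qquad\text{if }\sigma>\sigma_c,$$
$$\rho^{2(\sigma+2)}\sim2\Gamma(\sigma+2)^2\,\theta(N-2-\theta)\,L\qquad\text{if }\sigma=\sigma_c\ (\text{so }N\ge4).$$

Thus the expectation of [IS] for $\sigma<\sigma_c$ is true for radial data and false in general. By Theorem 1(b)(iii), an arbitrarily small translation of the data moves the blow-up to infinity.

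We do not treat radial data with $N\in\{2,3\}$ and $\sigma_c\le\sigma<\sigma_*$ beyond Theorem 1(a), and we do not identify the profiles of nonradial solutions.

The mechanism is that a shell of radius $\rho$ has energy of order $\rho^{(3m+1)(\sigma_c-\sigma)/(2m-2)}$, so it drifts outwards when $\sigma>\sigma_c$. We isolate a single shell by comparing $w$ with its own time translates. We find its speed from two lower bounds on the energy dissipation, in the spirit of Sandier and Serfaty [SS]. This avoids linearizing the degenerate equation.

## 2. General estimates

We use standard facts on $u_t=\Delta u^m+b(x)u^m$ with $b\geq 0$ bounded and Hölder continuous [SGKM, V, Sa, DB, F]. They apply to (1.1) after truncating the weight outside the support.

- Solutions exist locally in time, obey the comparison principle and propagate with finite speed. So $u$ can be continued as long as $u$ and $R$ stay bounded.
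- Bounded solutions have an interior modulus of continuity, in backward cylinders, depending only on the bounds. The same holds for (1.2).
- Solutions are classical where positive. Where in addition $b$ is analytic, they are smooth, and analytic in $x$.
- On a large ball and for $t\le T'<T$, $u$ is the uniform limit of the positive classical solutions with initial value $u_0+\epsilon$ and boundary value $\epsilon$.

We also use Kaplan's argument. Suppose $\liminf_{|x|\to\infty}b\ge1$. On a large ball, the principal Dirichlet eigenvalue of $-\Delta-b$ is below $-1/2$. Let $\varphi$ be the positive eigenfunction, and let $U$ be a solution with any coefficient within $1/4$ of $b$ on that ball. Then
$$\frac d{dt}\int U\varphi\ge\frac14\int U^m\varphi\ge c\Big(\int U\varphi\Big)^m.\tag{2.1}$$
In particular $T<\infty$. Let $s_0$ correspond to $t=T/2$. From now on $s\ge s_0$. Set
$$r=|x|,\quad a=r^\sigma,\quad A=\langle x\rangle^\sigma,\quad \ell=A^{-1/2},$$
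$$v=w^m,\qquad h=\tfrac{2\sqrt m}{m+1}w^{\frac{m+1}2},\qquad Z=Aw^{m-1}.$$
In the *local variable* $z=(x-x_0)/\ell(x_0)$, the function $A(x_0)^{1/(m-1)}w$ solves (1.2) with weight $b(z)=a(x)/A(x_0)$. This weight is locally bounded, uniformly in $x_0$.

**Lemma 1.** *There is $\varepsilon_0>0$ such that, if $Z\le\varepsilon_0$ on $B\times[s_1,s_2]$ with $B=B(x_0,\ell(x_0))$, then on the concentric ball of half the radius*
$$Z(\cdot,s_2)\le Ce^{-(m-1)(s_2-s_1)}\sup_BZ(\cdot,s_1).$$
*The same holds for balls of radius $\vartheta\ell(x_0)$, $0<\vartheta<1$, with constants depending on $\vartheta$.*

*Proof.* In the local variable, $P=A(x_0)w^{m-1}$ solves
$$P_s+(m-1)P=mP\Delta P+\tfrac m{m-1}|\nabla P|^2+(m-1)bP^2.$$
Take $\bar P=\eta\varrho^3+p(s)$, where $\varrho=(|z|-\frac12)_+$, $0<p\le1$ and $\eta$ is small. For $\bar P$ and $|z|\le1$, the right side is at most
$$C(\eta^2\varrho^3+\eta\varrho p+p^2)\le(m-1)\eta\varrho^3+C_1p^{3/2}.$$
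So $\bar P$ is a positive supersolution if $p'=-(m-1)p+C_1p^{3/2}$. For small $p(s_1)$ we have $p(s)\le2p(s_1)e^{-(m-1)(s-s_1)}$. Take $\varepsilon_0\ll\eta$, compare, and let $p(s_1)\downarrow\sup_BP(\cdot,s_1)$. Smaller balls are treated identically. ∎

**Lemma 2.** *We have $c\le\sup_xZ(x,s)\le C$.*

*Proof.* Let $\mu(t)=\max Au^{m-1}$, and suppose $(T-t)\mu(t)$ is unbounded. Choose $t_n\to T$ at which this quantity attains its maximum over $[0,t_n]$ and tends to infinity. Then $\mu\le\mu(t_n)$ on $[0,t_n]$. Let $\mu(t_n)$ be attained at $x_n$, and put
$$U_n(z,\tau)=u\big(x_n+\ell(x_n)z,\ t_n+\tau/\mu(t_n)\big)\big/u(x_n,t_n).$$
These functions solve (1.1) with weights $b_n$. A subsequence of the $b_n$ converges locally uniformly, either to $1$ or to a function tending to infinity.

The $U_n$ are bounded on $B_1\times[-1,0]$, and $U_n(0,0)=1$. Hence $U_n(\cdot,0)\ge1/2$ on a fixed ball. By (2.1) their life spans $(T-t_n)\mu(t_n)$ are bounded, a contradiction.

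Next, $p(s)A^{-1/(m-1)}$ is a supersolution of (1.2) if $p'=Cp^m-p$. If $\sup Z$ were small at some time, then afterwards $w\le Ce^{-s}$ and $Z\le\varepsilon_0$. So $u$ would be bounded, and by Lemma 1 so would $R$. This contradicts the maximality of $T$. ∎

Call $(x,s)$ *active* if $Z(x,s)>\varepsilon_0$. After decreasing $\varepsilon_0$, there are active points at every time. By equicontinuity in the local variable,
$$(x,s)\text{ active},\ s\ge s_0+1\quad\Longrightarrow\quad Z(\cdot,s)\ge c\ \text{ on }B(x,c\ell(x)).\tag{2.2}$$

Comparing $u$ with $\lambda^{1/(m-1)}u(x,\lambda t)$, $\lambda>1$, shows that $t^{1/(m-1)}u$ is nondecreasing [BC]. With Lemma 2 this gives
$$w_s\ge-2w,\qquad-\Delta v\le av+w\le Cw.\tag{2.3}$$
Test the second inequality with $\phi\,(w^\alpha-\epsilon)_+$, where $\phi\ge0$ is smooth and $\alpha>0$, and let $\epsilon\to0$. At every time,
$$\int\phi\,|\nabla w^{\frac{m+\alpha}2}|^2\le C_\alpha\int\Big(\phi+\frac{|\Delta\phi|}A\Big)w^{1+\alpha}.\tag{2.4}$$

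**Lemma 3.** *Let continuous functions $w_n(x)\ge0$ converge locally uniformly and satisfy $-\Delta w_n^m\le Cw_n$. Then the corresponding $v_n$ and $h_n$ converge in $H^1_{\rm loc}$.*

*Proof.* The measures $\Delta v_n$ are locally bounded. Hence $\int\chi|\nabla(v_n-v_j)|^2\le C\sup_{\operatorname{supp}\chi}|v_n-v_j|$ for each cutoff $\chi$. This also controls $\nabla h_n$ where $w_n\ge\eta$. By (2.4) with $\alpha=\frac12$, we have $\int_{\{w_n<\eta\}}\chi|\nabla h_n|^2\le C\eta^{1/2}$. ∎

Let $e=\frac12|\nabla v|^2-\frac12av^2+\frac m{m+1}w^{m+1}$. In distributions,
$$\tfrac1{m+1}\partial_sw^{m+1}=\tfrac12\Delta v^2-|\nabla v|^2+av^2-w^{m+1},\tag{2.5}$$
$$\tfrac12\partial_sw^2=\tfrac m{m+1}\Delta w^{m+1}-|\nabla h|^2+aw^{m+1}-w^2,\tag{2.6}$$
$$h_s\nabla h=\operatorname{div}(\nabla v\otimes\nabla v)-\nabla e-\tfrac12v^2\nabla a,\tag{2.7}$$
$$\partial_se+h_s^2\le\operatorname{div}(v_s\nabla v),\qquad v_s=\sqrt m\,w^{\frac{m-1}2}h_s.\tag{2.8}$$
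Indeed, for the positive approximations these are identities, obtained by multiplying (1.2) by $v$, $w$, $\nabla v$ and $v_s$. The approximations also satisfy (2.3) locally, so $\nabla v$ and $\nabla h$ converge strongly by Lemma 3. The last identity bounds $h_s$ in $L^2_{\rm loc}$, so $h_s$ converges weakly. This suffices to pass to the limit.

Write
$$M_\phi=\int\phi w^{m+1},\qquad E_\phi=\int\phi e,\qquad D_\phi=\int\phi h_s^2,$$
and omit $\phi$ when $\phi=1$. By Lemma 3, $E_\phi$ is continuous in $s$. If $|\Delta\phi|\le CA\phi$, then (2.4) gives
$$\int\phi|\nabla v|^2+|E_\phi|\le CM_\phi.\tag{2.9}$$
For $\phi>0$, (2.5) and (2.8) give
$$M_\phi'=(m-1)M_\phi-2(m+1)E_\phi+\tfrac{m+1}2\int v^2\Delta\phi,\tag{2.10}$$
$$E'\le-D,\qquad E_\phi'\le-\tfrac12D_\phi+C\int\frac{|\nabla\phi|^2}{A\phi}|\nabla v|^2.\tag{2.11}$$

**Lemma 4.** *$M$ is nonincreasing, $M\le CE$, and $\int^\infty D<\infty$. Every sequence $s_n\to\infty$ has a subsequence along which $w$ converges locally uniformly to a steady state $W$ with the integrability required in Theorem A.*

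*Proof.* We use Levine's concavity argument. By Cauchy–Schwarz, $(M')^2\le\frac{(m+1)^2}mMD$. Suppose $M'>0$ at some time. Since $E$ is nonincreasing, (2.10) gives $M'\ge cM$ eventually. So $D\ge cM$ and $E\to-\infty$.

Then $M'\ge2(m+1)|E|$, and hence $|E|'\ge D\ge\frac{2m}{m+1}|E|M'/M$. It follows that $M'\ge cM^{2m/(m+1)}$, which cannot hold for all large $s$.

Thus $M'\le0$, which is the inequality $M\le\frac{2(m+1)}{m-1}E$. The remaining claims follow from (2.11), equicontinuity, (2.9) and Lemma 2. ∎

## 3. Proof of Theorem 1

### Part (a)

The first assertion is Lemma 2. For the second we use exponential weights, as in Davies–Gaffney estimates. Let
$$\zeta=\langle x\rangle^{1+\sigma/2},\qquad\phi=\frac{e^{\lambda\zeta}}{1+\epsilon e^{\lambda\zeta}},\qquad0<\lambda\le\lambda_0\le1.$$
Then $|\nabla\phi|^2\le C\lambda^2A\phi^2$ and $|\Delta\phi|\le C\lambda A\phi$. By (2.9)–(2.11),
$$E_\phi'\le C\lambda^2M_\phi,\qquad M_\phi'\ge(m-1-C\lambda)M_\phi-2(m+1)E_\phi.$$
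If $\lambda_0$ is small, the function $Y=M_\phi-\frac{4(m+1)}{m-1}E_\phi$ therefore satisfies $Y'\ge\frac{m-1}2Y$. But $Y$ is bounded, because $\phi$ and $M$ are. So $Y\le0$.

Hence $E_\phi'\le C\lambda^2E_\phi$. Letting $\epsilon\to0$, we get for large $s$
$$\int e^{\lambda\zeta}w^{m+1}\le Ce^{C\lambda^2s},$$
uniformly in $\lambda$. By (2.2), at active points $\lambda\zeta\le C+C\log\zeta+C\lambda^2s$. The choice $\lambda=\lambda_0$ gives $\zeta\le Cs$. The choice $\lambda=(s^{-1}\log s)^{1/2}$ then gives $\zeta^2\le Cs\log s$. By Lemma 1 the same bound holds on the support. ∎

### Part (b)

It suffices to show that every limit $W$ in Lemma 4 vanishes. Indeed, Lemma 1 then gives $w\le Ce^{-s}$ on each ball, which means that $u$ is bounded there. Lemma 2 then gives $\|w\|_\infty\to0$.

Case (i) is Theorem A. For the other cases put $V=W^m$. Integrating (2.7) for $W$ against large cutoffs gives
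$$\int V^2\,\partial_1a=0.\tag{3.1}$$
We use reflections. Let $\Pi$ be an open half-space not containing $0$, and let $x^*$ be the reflection of $x$ in $\partial\Pi$. Then $a(x)\ge a(x^*)$ on $\Pi$. By comparison, if $u_0(x)\ge u_0(x^*)$ on $\Pi$, the same holds for $u$, and hence for $V$.

*Case (ii).* We may assume $\operatorname{supp}u_0\subset\{x_1>\lambda\}$ with $\lambda>0$. Reflection in $\{x_1=0\}$ and (3.1) show that $V$ is even in $x_1$. Reflection in $\{x_1=\lambda\}$ then gives
$$V(x_1+2\lambda,x')\ge V(-x_1,x')=V(x_1,x')\qquad(x_1\ge0).$$
Since $V\to0$ at infinity, $V=0$.

*Case (iii).* Let $x_0=\lambda e_1$ with $\lambda>0$, and let $S$ be a sphere about $x_0$ of radius different from $\lambda$. Reflections in hyperplanes through $x_0$ show that on $S$ the function $V$ is nondecreasing in $x_1$. Since $\partial_1a$ has the sign of $x_1$, there is $\gamma\ge0$ with $(V^2-\gamma)\partial_1a\ge0$ on $S$.

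Also $\int_S\partial_1a>0$. This is because $\Delta a>0$, so the mean of $a$ over a sphere of fixed radius is a radial, strictly subharmonic function of the centre. Therefore
$$\int_SV^2\partial_1a=\int_S(V^2-\gamma)\partial_1a+\gamma\int_S\partial_1a$$
is positive unless $V=0$ on $S$. By (3.1), $V=0$. ∎

### Part (c)

We use a parabolic form of the Pohozaev identity of [IL]. Put
$$k=\min\{N-2,\,1+\sigma_c/2\},\qquad b_0=\frac{m(N-k)}{m+1},\qquad b=b_0+\frac{\sigma-\sigma_*}4.$$
One checks that $2b_0=N-k+\sigma_*$ and $2b_0\ge N+k-2$. Let $\psi>0$ be smooth and equal to $r^{-k}$ for $r\ge1$. Test (2.7) with $\psi x$ and (2.5) with $b\psi$, and add:
$$\tfrac b{m+1}M_\psi'+\int\mathcal P=-\int\psi h_s\,x\cdot\nabla h.$$
Here, for $r\ge1$,
$$\begin{aligned}\mathcal P/\psi={}&\big(b-\tfrac{N+k-2}2\big)|\nabla v|^2+k(|\nabla v|^2-v_r^2)+\big(\tfrac{N-k+\sigma}2-b\big)av^2\\&+(b-b_0)w^{m+1}+\tfrac12bk(N-2-k)r^{-2}v^2\ \ge\ cw^{m+1}.\end{aligned}$$
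On $B_1$ we have $|\mathcal P|\le C(|\nabla v|^2+w^{m+1})$. By part (b) and (2.4), the integral of this over $B_1$ is $O(e^{-2s})$. Hence, for any $\eta>0$,
$$\tfrac b{m+1}M_\psi'+cM_\psi\le\eta\int\frac\psi A|\nabla h|^2+C_\eta\int\psi r^2Ah_s^2+Ce^{-2s}.$$
By (2.6), the quantity $X=\frac12\int\frac\psi Aw^2$ satisfies
$$X'+2X+\int\frac\psi A|\nabla h|^2\le CM_\psi.$$

Fix a large time $S$, and let $R\ge1$ be the radius of the support at that time. Put $Y=\frac b{m+1}M_\psi+\eta X$ with $\eta$ small. Since $k<\sigma+2$, for $s\le S$ we get
$$Y'+cY\le CR^{\sigma+2-k}D+Ce^{-2s},\qquad E\le CM\le CR^kY.$$
So for small $c_1$, the function $\mathcal L=E+c_1R^{k-\sigma-2}Y$ satisfies
$$\mathcal L'\le-cR^{-\sigma-2}\mathcal L+Ce^{-2s}.$$
The constants do not depend on $S$, and we may take $c\le 1$. Thus $\mathcal L(S)\le C\exp(-cS/R^{\sigma+2})$.

On the other hand, $\mathcal L(S)\ge cM(S)\ge cR^{-C}$ by Lemma 4 and (2.2). Hence $S\le CR^{\sigma+2}\log R$, which proves (c). ∎

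## 4. Proof of Theorem 2(a)

Suppose $(x,s)$ is active, with $r\ge2$ and $s\geq s_0+1$. By (2.2) and radial symmetry,
$$M\ge c\,r^{N-1-\frac\sigma2-\sigma\frac{m+1}{m-1}}=c\,r^{\frac{3m+1}{2(m-1)}(\sigma_c-\sigma)}.$$
So the active points stay in a fixed ball, and $R$ is bounded by Lemma 1. By Lemmas 2 and 4, every limit $W$ is a nonzero radial steady state with compact support. Once such a state is shown to be unique, convergence follows, and Lemma 1 identifies the blow-up set.

To prove uniqueness we adapt the method of Shioji and Watanabe [SW] to solutions with free boundaries. With $q=1/m$, the function $V=W^m\in C^2$ solves
$$V''+\tfrac{N-1}rV'=f(r,V):=V^q-r^\sigma V.$$
The restriction of $V$ to a component $(\alpha_V,\beta_V)$ of $\{r>0:V>0\}$ is again a solution, which we call a *bump*. It suffices to show that there is only one bump.

*Step 1: two bumps $U,V$ with the same left endpoint $\alpha$ and the same value there coincide.* This is standard if the value is positive. Otherwise
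$$V(r)=\int_\alpha^r\varrho^{1-N}\int_\alpha^\varrho\tau^{N-1}f(\tau,V)\,d\tau\,d\varrho.$$
For small $V$, the function $f$ is increasing in $V$ and $\frac12V^q\le f\le V^q$. So $V$ increases near $\alpha$, and $V\le(r-\alpha)^{2/(1-q)}$. Comparison with $c(r-\alpha')_+^{2/(1-q)}$, followed by $\alpha'\downarrow\alpha$, gives a matching lower bound.

Hence $\Lambda=\sup V/U\le C$ on all short intervals $(\alpha,\alpha+\epsilon)$. If $\Lambda>1$, then $f(r,V)\le f(r,\Lambda U)\le\Lambda^qf(r,U)$. This gives $\Lambda\le\Lambda^q$, which is absurd. By symmetry $U=V$ near $\alpha$, and hence everywhere.

*Step 2: a positive Pohozaev function.* Put $k=1+\sigma_c/2$, $n=N-k>0$ and $b_0=\frac{mn}{m+1}=\frac{N+k-2}2$. Define
$$J_V=r^n\Big[\tfrac12V'^2+\tfrac{b_0}rVV'+\tfrac{b_0k}{2r^2}V^2+\tfrac12r^\sigma V^2-\tfrac m{m+1}V^{q+1}\Big].$$
Differentiation gives
$$J_V'=\tfrac12r^{n-3}\big[b_0k(n-2)-(\sigma_c-\sigma)r^{\sigma+2}\big]V^2,\qquad J_V(\beta_V)=0.\tag{4.1}$$

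If $N\ge4$, then $n>2$ and $J_V(\alpha_V+)=0$. So $(\alpha_V,\beta_V)$ contains the zero of the bracket in (4.1), and $J_V>0$ on this interval.

If $N\le3$, then $n<2$, so $J_V$ is decreasing and positive. This forces $\alpha_V=0$.

In both cases $J_V>0$ inside each bump, and any two bumps overlap.

*Step 3.* Let $U\ne V$ be bumps, and let $(\alpha,\beta)$ be the intersection of their intervals. By Step 1 we may assume $V(\alpha)<U(\alpha)$. Put $\omega=V/U$ and
$$X=\omega^2J_U-J_V=r^n\Big[\tfrac12(\omega^2U'^2-V'^2)+\tfrac{b_0}r(\omega^2UU'-VV')+\tfrac m{m+1}V^2(V^{q-1}-U^{q-1})\Big].$$
Then
$$X'=2\omega\omega'J_U,\qquad(r^{N-1}U^2\omega')'=r^{N-1}UV(V^{q-1}-U^{q-1}).$$
Both $X$ and $r^{N-1}U^2\omega'$ vanish at $\alpha$. So $\omega'>0$ initially, and at a first zero of $\omega'$ we would have $\omega>1$. There the formula for $X$ gives $X<0$, although $X'>0$ up to that point.

Hence $\omega'>0$ on all of $(\alpha,\beta)$. It follows that $\beta=\beta_U$ and $X(\beta-)>0$. But $U$ decreases near $\beta$, so (4.1) gives $J_U\le C(\beta-r)U^2$. Thus $X(\beta-)=-J_V(\beta)\le0$, a contradiction. ∎

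## 5. Concentration on a single shell

From now on $u$ is radial and $\sigma\ge\sigma_*$. By Theorem 1(b), $w\le Ce^{-s}$ on each ball. We use the variables introduced for steady states in [IS]:
$$y=\tfrac2{\sigma+2}r^{1+\sigma/2},\qquad g=r^{\frac\sigma{m-1}}w,\qquad G=g^m,\qquad H=\tfrac{2\sqrt m}{m+1}g^{\frac{m+1}2}.$$
Then $g$ is bounded and
$$g_s=G_{yy}-\frac\delta yG_y+\Big(1+\frac K{y^2}\Big)G-g,\tag{5.1}$$
$$\delta=\frac{(3m+1)(\sigma-\sigma_c)}{(m-1)(\sigma+2)}\ge0,\qquad K=\frac{4\theta(\theta+2-N)}{(\sigma+2)^2}.$$
If $\delta=0$, then $N\ge4$ and $K<0$.

We divide $dx$ by $|S^{N-1}|$, so that
$$w^{m+1}dx=y^{-\delta}g^{m+1}dy,\qquad h_s^2\,dx=y^{-\delta}H_s^2\,dy,$$
$$e\,dx=y^{-\delta}\Big[\tfrac12\Big(G_y-\tfrac{2\theta}{(\sigma+2)y}G\Big)^2-\tfrac12G^2+\tfrac m{m+1}g^{m+1}\Big]dy.\tag{5.2}$$
Lemma 3 and (2.4), read in the local variable, apply to translates of $G$ and $H$.

For fixed $x$, the function $t^{1/(m-1)}u$ is continuous, monotone, and $C^1$ where positive. So it is absolutely continuous. Therefore $g_s$ and $G_{yy}$ are locally integrable.

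### Sturm comparison

We need the following form of the classical intersection principle [SGKM].

**Lemma 5.** *Let each of $g_1,g_2$ be a time translate of $g$ or a positive steady state of (5.1), on a rectangle in $\{y>0\}$. Every alternating sequence of strict signs of $g_1-g_2$ on the top side occurs, in the same order, along the parabolic boundary.*

*Proof.* Suppose a component $\Omega$ of $\{g_1>g_2\}$ misses the parabolic boundary. On each interval of a time slice $\Omega_s$, the function $G_1-G_2$ is positive and vanishes at the ends. So for almost every $s$, the integral of $(y^{-\delta}(G_1-G_2)_y)_y$ over that interval is nonpositive. Hence
$$\frac d{ds}\int_{\Omega_s}y^{-\delta}(g_1-g_2)\le C\int_{\Omega_s}y^{-\delta}(g_1-g_2),$$
and Gronwall's lemma shows that $\Omega$ is empty. The same applies to $\{g_1<g_2\}$.

So each of the given points on the top side is joined to the parabolic boundary by a path of constant sign. Paths of opposite signs cannot cross. ∎

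**Lemma 6.** *There are $y_1>0$, $k_0\in\mathbb N$ and a set $\Theta\subset(0,\infty)$, unbounded and with bounded gaps, such that:*

*(i) Equation (5.1) has a positive steady state $\bar g$ on $[y_1,\infty)$ with $\bar g(\infty)=1$, and $g(\cdot,s)-\bar g$ has at most $k_0$ sign changes for all large $s$.*

*(ii) For $\tau\in\Theta$, there are no $s\ge s_0$ and $y_1<y<y'$ with*
$$g(y,s+\tau)>g(y,s),\qquad g(y',s+\tau)<g(y',s).$$

*Proof.* (i) The function
$$\mathcal K=\tfrac12G_y^2+\tfrac12G^2-\tfrac m{m+1}G^{1+1/m}+\tfrac{m-1}{2(m+1)}$$
has a strict minimum $0$ at $(G,G_y)=(1,0)$. Near that point, steady states satisfy $\mathcal K_y\ge-Cy^{-2}$, because $\delta\ge0$. Solve backwards from $(1,0)$ at $y=n$. We get $\mathcal K\le C/y$ on $[y_1,n]$, if $y_1$ is large. Letting $n\to\infty$ yields $\bar g\ge1/2$. We also take $y_1$ beyond the support of $g(\cdot,s_0)$.

For large $s$ we have $g(y_1,s)<1/2$. At any fixed such time, $g-\bar g$ has finitely many zeros, by analyticity and compact support. Lemma 5 gives (i).

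(ii) Since $R\to\infty$, comparison in $\{y>y_1\}$ shows that $g(y_1,\cdot)$ does not vanish identically. By (2.3), it vanishes up to some time $s_1\ge s_0$ and is positive afterwards. Put $\kappa(s)=\log g(y_1,s)$. Then $\kappa(s_1+)=-\infty$ and $\kappa'\ge-2$.

Near the sphere $y=y_1$ and near $t=T$, the solution $u$ is bounded above and away from zero. So $u_t$ is bounded there. Consequently $\kappa(s)+s$ is bounded on $[s_1+1,\infty)$, and $\kappa'\to-1$.

The image under $\kappa$ of $\{s\in(s_1,s_1+1]:\kappa'\le0\}$ has measure at most $2$. So every interval of length $3$ far out on the negative axis contains a level $\lambda$ outside this image. On $(s_1,s_1+1]$, such a level is attained exactly once, at a time $s^*$. Choose $\tau=-\lambda+O(1)$ with $\kappa(s^*+\tau)=\lambda$. Let $\Theta$ be the set of all sufficiently large $\tau$ obtained in this way.

For $\tau\in\Theta$, the function $\kappa(\cdot+\tau)$ is decreasing on $[s_0,\infty)$. Hence $g(y_1,s+\tau)-g(y_1,s)$ is positive for $s<s^*$ and negative for $s^*<s\le s_1+1$. It is also negative for $s\ge s_1+1$, since there $\kappa(s+\tau)-\kappa(s)=-\tau+O(1)$.

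The difference $g(\cdot,\cdot+\tau)-g$ is nonnegative on $\{s=s_0,\ y\ge y_1\}$ and vanishes for large $y$. So along the parabolic boundary, traversed from the top left corner, no positive value precedes a negative one. Lemma 5 gives (ii). ∎

### Quantization of the energy

Let $\phi=\langle x\rangle^{\delta(\sigma+2)/2}(2/(\sigma+2))^\delta$, so that $\phi\sim y^\delta$. Put $\mathcal D_n=\int_n^{n+1}D_\phi\,ds$.

By (2.9), the last term in (2.11) is at most $C\int_1^\infty y^{-2}g^{m+1}dy+o(1)$. This tends to zero by dominated convergence. By Theorem 1(a), $|E_\phi|\le CM_\phi\le C\sqrt{s\log s}$. Thus
$$E_\phi(n+1)\le E_\phi(n)-\tfrac12\mathcal D_n+o(1),\qquad E_\phi(n)=o(n).\tag{5.3}$$

Define
$$I_0=\int Q^{2m},\qquad I_1=\int((Q^m)')^2,\qquad I_2=\int Q'(Q^m)'.$$
The recursion for integrals of powers of the cosine gives
$$\frac{I_0}{I_1}=\frac{3m+1}{m-1},\qquad\frac{I_1}{I_2}=\frac{m(m+3)}{2(m+1)}.\tag{5.4}$$

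The limit equation $G''+G-G^{1/m}=0$ has the first integral $\frac12G'^2+\frac12G^2-\frac m{m+1}G^{1+1/m}$. Its nonnegative solutions on $\mathbb R$ are therefore of two kinds:

- positive periodic solutions, which either equal $1$ or oscillate about $1$;
- sums, possibly empty, of translates of $Q^m$ with disjoint positivity sets.

For the second kind the first integral vanishes, and each translate has energy $I_1$.

**Lemma 7.** *Suppose $\mathcal D_n\to0$ along a sequence $n\to\infty$. Along a subsequence there are $k\in\{1,\dots,k_0\}$ and centres with $\xi_1(n)\to\infty$ and $\xi_{i+1}(n)-\xi_i(n)\ge2d-o(1)$, such that*
$$g(y,s)=\sum_{i=1}^kQ(y-\xi_i(n))+o(1),\qquad E_\phi(s)=kI_1+o(1),\tag{5.5}$$
*uniformly for $y\geq0$ and $s\in[n,n+1]$.*

*Proof.* For any $y_n\to\infty$, a subsequence of $G(y_n+\cdot,n+\cdot)$ converges locally uniformly on $\mathbb R\times[0,1]$. The limit is independent of time and solves the limit equation. By Lemma 6(i), it cannot be a nonconstant positive periodic solution.

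Nor can it equal $1$. Otherwise, recentre at the first point to the right of $y_n$ where $G(\cdot,n)=1/2$. The new limit is at least $1/2$ on a half-line and takes the value $1/2$. So it is a nonconstant positive periodic solution, which we have excluded.

Hence all limits are of the second kind. Extract translates of $Q$ one at a time, until the remainder tends uniformly to zero. There is at least one by Lemma 2. There are at most $k_0$ by Lemma 6(i), since $Q(0)>1$. This proves the first formula.

Let $\chi$ be a cutoff that vanishes within distance $d$ of the centres and equals $1$ beyond distance $d+1$. On its support $Z=o(1)$. Testing (2.5) with $\chi\phi$ gives, for almost every $s\in[n,n+1]$,
$$M_{\chi\phi}\le o(1)M_{\chi\phi}+o(1)+C(M_{\chi\phi}D_\phi)^{1/2}.$$
So $M_{\chi\phi}=o(1)$ at some time in $[n,n+1]$. Since $\mathcal D_n\to0$, this holds at all such times. By (2.4), $E_{\chi\phi}=o(1)$. Finally, $E_{(1-\chi)\phi}\to kI_1$ by Lemma 3 and (5.2). ∎

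**Proposition 8.** *Formula (5.5) holds along the full sequence of integers, with $k=1$.*

*Proof.* Fix $\eta\in(0,I_1/2)$, and consider the intervals $(kI_1-\eta,kI_1+\eta)$ for $1\le k\le k_0$. By Lemma 7 and (5.3), there is $\eta'>0$ such that for every large $n$ one of the following holds:

- $E_\phi(n+1)\le E_\phi(n)-\eta'$;
- $E_\phi(n)$ and $E_\phi(n+1)$ lie in the same one of these intervals.

Since $E_\phi(n)=o(n)$, the second alternative occurs infinitely often. The sequence can leave an interval only downwards, and it can then never return. So it eventually stays in one interval.

As $\eta$ is arbitrary, $E_\phi(n)\to kI_1$ for some $k$. By (5.3), $\mathcal D_n\to0$. Hence (5.5) holds along the full sequence, and $\xi_i(n+1)-\xi_i(n)\to0$.

Suppose $k\ge2$. Given a large $n$, let $n'>n$ be the first integer with $\xi_1(n')\ge\xi_2(n)-d$. It exists because $\xi_1\to\infty$. Then $\xi_1(n')=\xi_2(n)-d+o(1)$ and $n'-n\to\infty$. Choose $\tau\in\Theta$ with $\tau=n'-n+O(1)$. By (5.5),
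$$g(y,n+\tau)-g(y,n)=\begin{cases}\ \ Q(0)+o(1)&\text{at }y=\xi_2(n)-d,\\-Q(0)+o(1)&\text{at }y=\xi_2(n).\end{cases}$$
This contradicts Lemma 6(ii). ∎

## 6. The law of motion

Let $H_0=\frac{2\sqrt m}{m+1}Q^{(m+1)/2}$. Then $H_0\in C_c^1$, $H_0''\in L^1$ and $\int H_0'^2=I_2$. For large $s$, define $\xi(s)=\xi_1(\lfloor s\rfloor)+o(1)$ by
$$\int H(y,s)H_0'(y-\xi(s))\,dy=0.$$
The derivative of this integral with respect to $\xi$ is $I_2+o(1)$. So $\xi$ is well defined and locally absolutely continuous, and
$$(I_2+o(1))\,\xi'=-\int H_sH_0'(y-\xi)\,dy.$$
By Cauchy–Schwarz, for almost every $s$,
$$\xi^\delta D\ge(1-o(1))\,I_2\,\xi'^2.\tag{6.1}$$

We next control the tails. From some time $s_2$ on, active points satisfy $|y-\xi(s)|\le d$, and $|\xi(s)-\xi(s')|\le1+|s-s'|$. In particular $\xi\le s+C$. Apply Lemma 1 near $y$, starting at the time $\max\{s_2,\ s-|y-\xi(s)|+C\}$. This gives
$$g(y,s)\le Ce^{-|y-\xi(s)|}.\tag{6.2}$$
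When the starting time is $s_2$, we have used that either $g(y,s)=0$, or $y$ is bounded and $g\le Ce^{-s}$.

By (2.4), the local $L^2$ norms of $G_y$ and $H_y$ obey the same bound for $y\ge1$. With Lemma 3, this lets us evaluate integrals over $y\ge1$ with power weights, to leading order, by replacing $g$ with $Q(y-\xi)$. The region $y\le2$ contributes $O(e^{-s})$ to the energy, which is smaller than any negative power of $\xi$.

Define
$$\mathcal V(\xi)=\begin{cases}I_1\xi^{-\delta},&\delta>0,\\ \frac12|K|I_0\xi^{-2},&\delta=0,\end{cases}\qquad F(\xi)=\xi^\delta|\mathcal V'(\xi)|=\begin{cases}\delta I_1\xi^{-1},&\delta>0,\\|K|I_0\xi^{-3},&\delta=0.\end{cases}$$
For almost every $s$, the function
$$\mathcal J=\tfrac12G_y^2+\tfrac12(1+Ky^{-2})G^2-\tfrac m{m+1}g^{m+1}$$
satisfies, by (5.1),
$$\mathcal J_y=H_yH_s+\frac\delta yG_y^2-\frac K{y^3}G^2.\tag{6.3}$$
Integrate to infinity from a point $y_0\in[1,2]$ at which $\mathcal J=O(e^{-s})$. We obtain
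$$-\int_{y_0}^\infty H_yH_s\,dy=(1+o(1))F(\xi).$$
Since $\int_{y_0}^\infty(y/\xi)^\delta H_y^2\to I_2$, Cauchy–Schwarz gives
$$\xi^\delta D\ge(1-o(1))\,F(\xi)^2/I_2.\tag{6.4}$$

Put $\mathcal E=E$ if $\delta>0$, and $\mathcal E=E-I_1$ if $\delta=0$.

**Lemma 9.** *As $s\to\infty$, $\mathcal E(s)\sim\mathcal V(\xi(s))$.*

*Proof.* For $\delta>0$ this follows from (5.2) and (6.2). Let $\delta=0$. By Proposition 8, $\mathcal E\downarrow0$.

*Step 1: for almost every large $s$,*
$$|\mathcal E-\mathcal V(\xi)|\le CD^{9/20}.\tag{6.5}$$
We may assume that $\epsilon=D^{1/2}$ is small. By (6.4), $\xi^{-3}\le C\epsilon$. So (6.3) gives $|\mathcal J|\le C\epsilon$ for $y\ge1$. Let $\Sigma=\{|y-\xi|\le\log(1/\epsilon)\}$, an interval of length $O(\log\xi)$.

When $\delta=0$ we have $K=\vartheta(1-\vartheta)$, where $\vartheta=2\theta/(\sigma+2)$. Integrating by parts in (5.2) and using (6.2),
$$E=\int_1^\infty(G_y^2-\mathcal J)\,dy+O(e^{-s})=\int_\Sigma G_y^2\,dy+O(\epsilon\log\tfrac1\epsilon).$$
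Put
$$\beta=1+K\xi^{-2},\qquad S(\lambda)=\Big(\tfrac{2m}{m+1}\lambda^{1+1/m}-\beta\lambda^2\Big)_+^{1/2}.$$
On $\Sigma$ we have $|y^{-2}-\xi^{-2}|G^2\le C\xi^{-3}$. So the bound on $\mathcal J$ gives
$$(|G_y|-S(G))^2\le|G_y^2-S(G)^2|\le C_1\epsilon.$$
It follows that $G_y^2=|G_y|S(G)+O(\epsilon)$ on $\Sigma$.

Let $\mathcal I$ be the interval $\{\lambda:S(\lambda)^2>C_1\epsilon\}$. Where $G\in\mathcal I$ we have $G_y\ne0$, and at the ends of $\Sigma$ the function $G$ lies below $\mathcal I$. So each component of $\{y\in\Sigma:G\in\mathcal I\}$ is mapped monotonically onto $\mathcal I$. There are exactly two components, because $G$ is uniformly close to $Q^m(\cdot-\xi)$ and $\mathcal I$ is nearly all of $(0,Q(0)^m)$.

On the rest of $\Sigma$ we have $|G_y|S(G)\le C\epsilon$. Also, $\{S>0\}\setminus\mathcal I$ has length $O(\epsilon^{1/2})$, and $S=O(\epsilon^{1/2})$ there. Therefore
$$E=2\int_0^\infty S\,d\lambda+O(\epsilon\log\tfrac1\epsilon).$$
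By scaling and (5.4),
$$2\int_0^\infty S\,d\lambda=I_1\beta^{-\frac{3m+1}{2(m-1)}}=I_1+\mathcal V(\xi)+O(\xi^{-4}).$$
This proves (6.5).

*Step 2.* By (6.4), (6.5) and the boundedness of $\mathcal E$, we have $\mathcal E\le CD^{1/3}$. So $\mathcal E'\le-c\mathcal E^3$, and
$$\int_s^\infty D\le\mathcal E(s)\le Cs^{-1/2}.$$
By (6.1), for $s/2\le s'\le2s$,
$$|\xi(s')-\xi(s)|\le C|s'-s|^{1/2}s^{-1/4}.\tag{6.6}$$
Summing over dyadic intervals gives $\xi\le Cs^{1/4}$.

Put $\Lambda=s^{1/2}\xi(s)=O(s^{3/4})$. There are times $s_-\in(s-\Lambda,s)$ and $s_+\in(s,s+\Lambda)$ at which (6.5) holds and
$$D\le Cs^{-1/2}/\Lambda\le C\xi(s)^{-5}.$$
At these times $D^{9/20}=o(\xi(s)^{-2})$. By (6.6), $\xi(s_\pm)\sim\xi(s)$. Hence $\mathcal E(s_\pm)\sim\mathcal V(\xi(s))$, and the lemma follows because $\mathcal E$ is monotone. ∎

**End of the proof of Theorem 2(b).** Define $\tilde\xi$ by $\mathcal V(\tilde\xi)=\mathcal E$. It is continuous and nondecreasing, and $\tilde\xi\sim\xi$ by Lemma 9. Let $\Psi(\xi)=\int_0^\xi I_2/F$. From $-d\mathcal E\ge D\,ds$, (6.1) and (6.4) we get, as measures,
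$$d\Psi(\tilde\xi)\ge(1-o(1))\frac{I_2\,\xi^\delta D}{F(\xi)^2}\,ds\ge(1-o(1))\max\Big\{1,\Big(\frac d{ds}\Psi(\xi)\Big)^2\Big\}\,ds.$$
The first entry of the maximum gives $\Psi(\xi)\ge(1-o(1))s$. The second, together with $x^2\ge2x-1$, gives $\Psi(\xi)\le(1+o(1))s$. So $\Psi(\xi)\sim s$, that is,
$$\xi^2\sim\frac{2\delta I_1}{I_2}\,s\quad(\delta>0),\qquad\xi^4\sim\frac{4|K|I_0}{I_2}\,s\quad(\delta=0).$$

Define $\rho$ by $\xi=\frac2{\sigma+2}\rho^{1+\sigma/2}$. Inserting (5.4) and $s=L/(m-1)$ gives the two stated laws. Proposition 8, (6.2) and the bound $w\le Ce^{-s}$ on balls give the uniform convergence to $Q$, and hence the formula for $\|u(t)\|_\infty$. Finally, by Lemma 1 the support lies in $\{y\le\max_{s'\le s}\xi(s')+C\}$, and it contains $y=\xi(s)$. So $R\sim\rho$. ∎
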